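\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\mathrm{Ad}\,}
\newcommand{\bt}{\mathbin{\bar{\otimes}}}

\begin{document}
\title{\textbf{A short proof of the height criterion for crossed product von Neumann algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M=A\rtimes\Lambda$ be a tracial crossed product. A theorem of Hashiba, extending one of Ioana, Popa and Vaes, conjugates a weakly mixing group $\G\subset\U(M)$ into $\U(A)\cdot\Lambda$ when each of its elements has a large Fourier coefficient and some natural side conditions hold. We give a short proof of this theorem and of its general version. The proof rests on one uniqueness statement for invariant positive operators in the tensor powers of $\langle M,e_A\rangle$.
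\end{abstract}

\section{INTRODUCTION}
A crossed product $M=A\rtimes\Lambda$ contains a distinguished group of unitaries, namely $\U(A)\cdot\Lambda=\{av_h\mid a\in\U(A),\ h\in\Lambda\}$. To recover the action $\Lambda\curvearrowright A$ from $M$, one needs a way to recognize the subgroups of $\U(M)$ that can be conjugated into it.

The \textit{height} of an element, that is, the size of its largest Fourier coefficient, was introduced for this purpose in \cite{Io11} and \cite{IPV13}. Ioana, Popa and Vaes proved that if $L(\Gamma)=L(\Lambda)$ for i.c.c.\ groups and the height with respect to $\Lambda$ is bounded below on $\Gamma$, then a unitary conjugates $\mathbb{T}\Gamma$ onto $\mathbb{T}\Lambda$ \cite[Theorem 3.1]{IPV13}. There are versions for embeddings \cite[Theorem 4.1]{KV17} and for twisted group algebras \cite[Theorem 4.1]{DV24}. For crossed products, Hashiba obtained the following result, which we reprove here.

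\begin{thm}[{\cite[Theorem 1.1]{Ha22}}]\label{mainthm}
Suppose that a $\mathrm{II}_1$ factor is written as $M=A\rtimes\Lambda=B\rtimes\Gamma$, with canonical unitaries $(v_h)_{h\in\Lambda}$ and $(u_g)_{g\in\Gamma}$, and put $\G=\{bu_g\mid b\in\U(B),\ g\in\Gamma\}$. Suppose that $\Lambda$ is i.c.c., that its representation on $L^2(Z(A))\ominus\mathbb{C}$ is weakly mixing, and that
\begin{enumerate}
\item the conjugation representation of $\G$ on $L^2(M)\ominus\mathbb{C}$ is weakly mixing;
\item $\inf_{x\in\G}\sup_{h\in\Lambda}\|E_A(xv_h^*)\|_2>0$.
\end{enumerate}
Then $w\G w^*\subset\U(A)\cdot\Lambda$ for some $w\in\U(M)$.
\end{thm}

We also prove the general form \cite[Theorem 3.7]{Ha22}, in which $\G$ need not generate $M$. It is Theorem \ref{general} below.

The earlier proofs go through the comultiplication $\Delta(av_h)=v_h\otimes av_h$. In \cite{Ha22}, one shows that $\Ad\Delta(\G)$ is weakly mixing and constructs a unitary $Z$ satisfying $Z_{134}Z_{123}=Z_{124}$. This unitary is split as $U_{13}^*U_{12}$ by means of a Stinespring dilation and measurable operators. As in \cite{IPV13}, the dual $2$-cocycle attached to $U$ is then shown to be symmetric and is untwisted. The outcome is a partition of unity $(p_h)_{h\in\Lambda}$ in $\langle M,e_A\rangle$ that is permuted by $\G$.

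We reach this partition without any of those steps. Averaging the projection $\sum_h v_he_Av_h^*\otimes v_he_Av_h^*$ over $\G$ gives an invariant positive operator $T$. The key observation, Lemma \ref{unique}, is that each tensor power of $\langle M,e_A\rangle$ contains at most one normalized invariant operator, and that this operator is a projection. Applied to $T$ and to $T_{12}T_{13}T_{12}$, it gives
\[
T_{12}T_{13}=T_{13}T_{23}=T_{23}T_{13}.
\]
These identities say that $T$ is the indicator function of an equivalence relation, and the $p_h$ are its classes.

Several ingredients are borrowed. The convexity argument is the usual one from \cite{Po06} and \cite{IPV13}. Passing to the abelian algebra generated by slices, and turning the partition into a conjugacy, follow \cite{IPV13} and \cite[Lemma 3.4, Remark 3.5]{Ha22}. Centralizers enter Lemma \ref{unique} for the same reason as in \cite[Proposition 7.2]{IPV13}, and the orthogonality argument in its proof is in the spirit of \cite[Section 4]{HPV13} and \cite[Lemma 2.3]{CFS26}. Invariant projections in the basic construction for $\Delta(M)\subset M\bt M$ also appear in \cite{CFS26}, where they give a lower bound on the height, after which \cite[Theorem 3.1]{IPV13} is invoked. Apart from textbook facts, the only result we quote is Theorem \ref{popa}.

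\section{PRELIMINARIES}
\subsection{Terminology}
As in \cite{Ha22}, tracial von Neumann algebras are separable, and crossed products come from trace preserving actions of countable groups. We write $\hat x\in L^2(M)$ for the vector defined by $x\in M$, $J$ for the canonical conjugation, and $\langle M,e_Q\rangle=(JQJ)'$ for the basic construction of $Q\subset M$. Subscripts as in $T_{13}$ denote tensor legs, and $M_\infty(M)=B(\ell^2(\mathbb{N}))\bt M$. A general reference is \cite{AP}.

A unitary representation is \textit{weakly mixing} if it has no non-zero finite dimensional subrepresentation. Equivalently, its tensor product with any unitary representation has no non-zero invariant vector.

\subsection{Popa's intertwining technique}
We use Popa's relation $\prec_M$ only through the following characterization.

\begin{thm}[{\cite[Theorem 2.1]{Po06}}]\label{popa}
For von Neumann subalgebras $P,Q$ of a tracial von Neumann algebra $M$, we have $P\prec_MQ$ if and only if $P'\cap\langle M,e_Q\rangle$ contains a non-zero positive element of finite canonical trace.
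\end{thm}

\subsection{Crossed products}
Let $M=A\rtimes\Lambda$ come from an action $\sigma$, and put $N=\langle M,e_A\rangle$. The formula $\alpha_h=\Ad(Jv_hJ)$ defines an action of $\Lambda$ on $N$. The projection $f_h=\alpha_h(e_A)$ has range $L^2(A)v_h^*$, so $\sum_hf_h=1$. Let $\omega$ be the vector state on $N$ given by $\hat1$.

For a subgroup $\Sigma\subset\Lambda$, the fixed point algebra $N^\Sigma$ is the commutant of $J(A\rtimes\Sigma)J$, which is $\langle M,e_{A\rtimes\Sigma}\rangle$. In particular $N^\Lambda=M$. Coset representatives $(v_h)_{h\in\Lambda/\Sigma}$ form an orthonormal basis of $L^2(M)$ as a right $A\rtimes\Sigma$-module, so the canonical trace of $N^\Sigma$ is
\begin{equation}\label{trace}
\Tr_\Sigma(Y)=\sum_{h\in\Lambda/\Sigma}\langle Y\hat v_h,\hat v_h\rangle=\sum_{h\in\Lambda/\Sigma}\omega(\alpha_h(Y)),\qquad Y\in(N^\Sigma)_+ .
\end{equation}
For $\Sigma=\{e\}$ this is an $\alpha$-invariant trace on $N$, denoted by $\Tr$.

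All of this applies to $M^{\bt n}=A^{\bt n}\rtimes\Lambda^n$, whose basic construction is $N^{\bt n}$ with the product action $\alpha$ of $\Lambda^n$. Let $N_n\subset N^{\bt n}$ be the fixed point algebra of the diagonal subgroup $\Lambda\subset\Lambda^n$. For $S\in N^{\bt n}$ and $k\in\Lambda^{n-1}$, put $S^{(k)}=(\id\otimes\alpha_k)(S)$. If $S\in N_n$ is positive, then
\begin{equation}\label{sum}
\sum_{k\in\Lambda^{n-1}}S^{(k)}=\sum_{g\in\Lambda^n/\Lambda}\alpha_g(S).
\end{equation}
When this sum is bounded, it is fixed by $\Lambda^n$ and hence belongs to $M^{\bt n}$.

We will also use the partial trace $\Phi=\id\otimes\Tr^{\otimes(n-1)}$, given by
\begin{equation}\label{partial}
\Phi(S)=\sum_{k\in\Lambda^{n-1}}(\id\otimes\omega^{\otimes(n-1)})(S^{(k)})\in N
\end{equation}
on those positive $S\in N^{\bt n}$ for which the sum is bounded. For $\varphi\in N_*^+$ we have $\varphi(\Phi(S))=\Tr^{\otimes(n-1)}((\varphi\otimes\id)(S))$. Hence $\Phi$ is normal and faithful, and $\Phi\circ\theta^{\otimes n}=\theta\circ\Phi$ for every $\Tr$-preserving automorphism $\theta$ of $N$.

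\section{PROOF OF THE MAIN THEOREM}
Until the proof of Theorem \ref{mainthm}, we fix $M=A\rtimes\Lambda$ with $\Lambda$ i.c.c., and a subgroup $\G\subset\U(M)$ with the following properties.
\begin{itemize}
\item[(a)] The conjugation representation of $\G$ on $L^2(M)\ominus\mathbb{C}$ is weakly mixing.
\item[(b)] $\G''\nprec_MA\rtimes\Sigma$ whenever $\Sigma\subset\Lambda$ is a subgroup of infinite index.
\item[(c)] $c:=\inf_{x\in\G}\sup_{h\in\Lambda}\|E_A(xv_h^*)\|_2>0$.
\end{itemize}
For $n\ge2$, define
\[
\Sc_n=\Big\{S\in(N_n)_+\ \Big|\ Sx^{\otimes n}=x^{\otimes n}S\text{ for all }x\in\G,\ \ \sum_{k\in\Lambda^{n-1}}S^{(k)}=1\Big\}.
\]
By \eqref{sum}, this set is stable under permutations of the tensor legs. Conditions (a) and (c) provide an element of $\Sc_2$.

\begin{lem}\label{exist}
The set $\Sc_2$ is not empty.
\end{lem}
\begin{proof}
The projection $F=\sum_hf_h\otimes f_h\in N_2$ satisfies $\sum_kF^{(k)}=1$, and for $x\in\G$,
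\[
(\omega\otimes\omega)\big((x\otimes x)^*F(x\otimes x)\big)=\sum_h\|f_h\hat x\|^4=\sum_h\|E_A(xv_h^*)\|_2^4\ge c^4 .
\]
Let $K\subset(N_2)_+$ be the weakly closed convex hull of the projections $(x\otimes x)^*F(x\otimes x)$, $x\in\G$. Every $S\in K$ satisfies $(\omega\otimes\omega)(S)\ge c^4$ and $\sum_kS^{(k)}\le1$. By \eqref{trace}, $K$ lies in the unit ball for the $2$-norm of the canonical trace of $N_2$. This norm is weakly lower semicontinuous and $K$ is weakly compact and convex, so $K$ has a unique element $S$ of least $2$-norm. By uniqueness, $S$ commutes with every $x\otimes x$.

The non-zero element $\sum_kS^{(k)}$ of $M\bt M$ then also commutes with every $x\otimes x$, so it is a scalar by (a). Dividing $S$ by this scalar gives an element of $\Sc_2$.
\end{proof}

The next lemma is the key step.

\begin{lem}\label{unique}
For every $n\ge2$, the set $\Sc_n$ has at most one element, and any such element is a projection.
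\end{lem}
\begin{proof}
Let $S,T\in\Sc_n$. By \eqref{partial} we have $\Phi(S)=1$. For $k\in\Lambda^{n-1}$, put
\[
Y_k=\Phi\big(S^{1/2}\,T^{(k)}S^{1/2}\big)\in N_+ ,
\]
so that $\sum_kY_k=\Phi(S)=1$. Since $S$ and $T^{(k)}$ commute with $x^{\otimes n}$ for $x\in\G$, each $Y_k$ commutes with $\G$. Since $\alpha_h^{\otimes n}$ fixes $S$ and sends $T^{(k)}$ to $T^{(hkh^{-1})}$, we have
\[
\alpha_h(Y_k)=Y_{hkh^{-1}},\qquad h\in\Lambda,
\]
where $h$ conjugates each coordinate of $k$.

Let $k\ne(e,\dots,e)$ and let $\Sigma\subset\Lambda$ be its stabilizer under conjugation. Then $Y_k\in N^\Sigma$, and $\Tr_\Sigma(Y_k)\le\sum_l\omega(Y_l)=1$ by \eqref{trace}. As $\Lambda$ is i.c.c., $\Sigma$ has infinite index. So (b) and Theorem \ref{popa} give $Y_k=0$, and the faithfulness of $\Phi$ gives $T^{(k)}S=0$. Therefore
\[
S=\sum_kT^{(k)}S=TS .
\]
Exchanging $S$ and $T$, we get $T=ST=(TS)^*=S$, and then $S=S^2$.
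\end{proof}

We apply this lemma with $n=2$ and $n=3$ to obtain the partition.

\begin{prop}\label{partition}
There are a projection $p\in N$ and a homomorphism $\delta:\G\to\Lambda$ such that the projections $p_h=\alpha_h(p)$ satisfy
\[
\sum_{h\in\Lambda}p_h=1,\qquad xp_hx^*=p_{h\delta(x)^{-1}}\quad(x\in\G,\ h\in\Lambda).
\]
\end{prop}
\begin{proof}
By the two lemmas, $\Sc_2=\{T\}$ for a projection $T$. The positive operator $R=T_{12}T_{13}T_{12}\in N_3$ commutes with $x^{\otimes3}$ for all $x\in\G$, and
\[
\sum_{k,l}R^{(k,l)}=\sum_kT^{(k)}_{12}\Big(\sum_lT^{(l)}_{13}\Big)T^{(k)}_{12}=\sum_kT^{(k)}_{12}=1 .
\]
Thus $\Sc_3=\{R\}$ and $R$ is a projection. It follows that $|(1-T_{12})T_{13}T_{12}|^2=R-R^2=0$, so $R=T_{13}T_{12}=T_{12}T_{13}$. By uniqueness, both $T$ and $R$ are invariant under permutations of their legs. Exchanging the first and third legs of $R$, we find
\begin{equation}\label{equiv}
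T_{12}T_{13}=T_{13}T_{23}=T_{23}T_{13}.
\end{equation}

Let $D\subset N$ be the von Neumann algebra generated by the self-adjoint set of slices $\{(\varphi\otimes\id)(T)\mid\varphi\in N_*\}$, so that $T\in N\bt D$. The group $\G$ normalizes $D$, because $T$ commutes with every $x\otimes x$. The second equality in \eqref{equiv} shows that $D$ is abelian. Write $D=L^\infty(X)$ and view $T$ as a measurable field $t\mapsto p(t)$ of projections in $N$. The identity $\sum_h(\alpha_h\otimes\id)(T)=1$ in $N\bt D$, and the first equality of \eqref{equiv} in $N\bt N\bt D$, say that for almost every $t$,
\[
\sum_h\alpha_h(p(t))=1,\qquad T\,(p(t)\otimes1)=p(t)\otimes p(t).
\]
Fix one such $t$ and put $p=p(t)$. Since $T$ is fixed by $\alpha_h\otimes\alpha_h$,
\[
T=\sum_hT\,(p_h\otimes1)=\sum_hp_h\otimes p_h .
\]
Hence $D=\bigoplus_h\mathbb{C}p_h$, and $\G$ permutes the minimal projections $p_h$ of $D$. Define $\delta(x)$ by $xpx^*=p_{\delta(x)^{-1}}$. Applying $\alpha_h$ gives $xp_hx^*=p_{h\delta(x)^{-1}}$, and this formula shows that $\delta$ is a homomorphism.
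\end{proof}

It remains to compare the partitions $(p_h)$ and $(f_h)$.

\begin{thm}[{\cite[Theorem 3.7]{Ha22}}]\label{general}
Let $M=A\rtimes\Lambda$ with $\Lambda$ i.c.c., and let $\G\subset\U(M)$ be a subgroup satisfying {\rm(a)}, {\rm(b)} and {\rm(c)}. Then one can find $n\in\mathbb{N}\cup\{\infty\}$, a column $w\in M_{n,1}(M)$, a homomorphism $\delta:\G\to\Lambda$ and elements $a_x\in M_n(A)$ such that $w^*w=1$, the projection $q=ww^*$ lies in $M_n(A)$, and for all $x\in\G$,
\[
wxw^*=a_x(1_n\otimes v_{\delta(x)}),\qquad a_xa_x^*=q,\qquad a_x^*a_x=(\id\otimes\sigma_{\delta(x)})(q).
\]
If the representation of $\Lambda$ on $L^2(Z(A))\ominus\mathbb{C}$ is weakly mixing, one can take $n=1$ and $w\in\U(M)$, so that $w\G w^*\subset\U(A)\cdot\Lambda$.
\end{thm}
\begin{proof}
Take $p$ and $\delta$ from Proposition \ref{partition}. Since $e_A$ has central support $1$ in $N$, there is a countable family of partial isometries $V_i\in N$ with $\sum_iV_i^*V_i=p$ and $V_iV_i^*\le e_A$. Let $n$ be its cardinality. The initial and final projections of $\alpha_h(V_i)$ lie under $p_h$ and $f_h$, so
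\[
w_i=\sum_h\alpha_h(V_i)
\]
converges strongly to an element of $N^\Lambda=M$. We have $w_ip_h=f_hw_i$ and $\sum_iw_i^*w_i=\sum_hp_h=1$. Let $w$ be the column $(w_i)_i$. For $x\in\G$,
\[
w_ixw_j^*\,e_A=w_i\,xp\,w_j^*=w_i\,p_{\delta(x)^{-1}}x\,w_j^*=f_{\delta(x)^{-1}}\,w_ixw_j^* .
\]
Evaluating at $\hat1$ gives $w_ixw_j^*\in Av_{\delta(x)}$. Thus $a_x=wxw^*(1_n\otimes v_{\delta(x)}^*)$ lies in $M_n(A)$, and so does $q=a_1$. The formulas for $a_xa_x^*$ and $a_x^*a_x$ follow from $w^*w=1$.

Now assume that $\Lambda$ is weakly mixing on $L^2(Z(A))\ominus\mathbb{C}$. It is enough to show that $p$ and $e_A$ are equivalent in $N$. Indeed, we can then use a single $V_1$ with $V_1V_1^*=e_A$, and we get $ww^*=\sum_hf_h=1$.

Put $\Sigma=\delta(\G)$. The projection $\sum_{h\in\Sigma}p_h\in N^\Sigma$ commutes with $\G$, and its trace $\Tr_\Sigma$ equals $1$ by \eqref{trace}. By (b) and Theorem \ref{popa}, $\Sigma$ has finite index. A $\Sigma$-invariant vector of $L^2(Z(A))\ominus\mathbb{C}$ therefore has a finite $\Lambda$-orbit and must vanish. So $\Sigma$ acts ergodically on $Z(N)=JZ(A)J$, and the faithful invariant state $\Tr(e_A\,\cdot\,)=\omega|_{Z(N)}$ is the only $\Sigma$-invariant normal state on $Z(N)$. On the other hand, $\Tr(p)=1$, and for $z\in Z(N)$ and $x\in\G$,
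\[
\Tr(pz)=\Tr(xpx^*z)=\Tr(p_{\delta(x)^{-1}}z)=\Tr(p\,\alpha_{\delta(x)}(z)).
\]
Hence $\Tr(pz)=\Tr(e_Az)$ for all $z\in Z(N)$. By the comparison theorem for projections, $p$ and $e_A$ are equivalent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Conditions (a) and (c) are assumed and $\G''=M$, so we only have to check (b). Let $\Sigma$ have infinite index, and let $Y\in M'\cap N^\Sigma$ be positive with finite trace. The infinitely many terms $\langle Y\hat v_h,\hat v_h\rangle$ in \eqref{trace} are all equal to $\langle Y\hat1,\hat1\rangle$, so $Y\hat1=0$. As $Y$ commutes with $M$, we get $Y=0$. Thus (b) holds by Theorem \ref{popa}, and Theorem \ref{general} applies.
\end{proof}

\begin{rem}
Let $A=B=\mathbb{C}$. Conjugation by the i.c.c.\ group $\Gamma$ is weakly mixing on $L^2(L(\Gamma))\ominus\mathbb{C}$, so the argument above also proves the criterion of \cite[Theorem 3.1]{IPV13} recalled in the introduction.
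\end{rem}

\begin{thebibliography}{CFS26}

\bibitem[AP]{AP}
C.~Anantharaman and S.~Popa, \emph{An introduction to $\mathrm{II}_1$ factors}, book draft.

\bibitem[CFS26]{CFS26}
I.~Chifan, Z.~Flood and Y.~Suzuki, \emph{$W^*$-superrigidity of mapping class groups of closed surfaces and central quotients of braid groups}, arXiv:2612.44444.

\bibitem[DV24]{DV24}
M.~Donvil and S.~Vaes, \emph{$W^*$-superrigidity for cocycle twisted group von Neumann algebras}, arXiv:2401.06053.

\bibitem[Ha22]{Ha22}
Y.~Hashiba, \emph{On unitary groups of crossed product von Neumann algebras}, arXiv:2212.11467.

\bibitem[HPV13]{HPV13}
C.~Houdayer, S.~Popa and S.~Vaes, \emph{A class of groups for which every action is $W^*$-superrigid}, Groups Geom. Dyn. \textbf{7} (2013), 577--590.

\bibitem[Io11]{Io11}
A.~Ioana, \emph{$W^*$-superrigidity for Bernoulli actions of property (T) groups}, J. Amer. Math. Soc. \textbf{24} (2011), 1175--1226.

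\bibitem[IPV13]{IPV13}
A.~Ioana, S.~Popa and S.~Vaes, \emph{A class of superrigid group von Neumann algebras}, Ann. of Math. (2) \textbf{178} (2013), 231--286.

\bibitem[KV17]{KV17}
A.~S. Krogager and S.~Vaes, \emph{A class of $\mathrm{II}_1$ factors with exactly two group measure space decompositions}, J. Math. Pures Appl. \textbf{108} (2017), 88--110.

\bibitem[Po06]{Po06}
S.~Popa, \emph{Strong rigidity of $\mathrm{II}_1$ factors arising from malleable actions of $w$-rigid groups, I}, Invent. Math. \textbf{165} (2006), 369--408.

\end{thebibliography}

\end{document}
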